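\documentclass{lmcs}
\usepackage{amssymb,enumitem}

\newcommand{\acc}{\mathrm{acc}}
\newcommand{\sig}{\mathrm{sig}}
\newcommand{\prof}{\mathrm{prof}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\newcommand{\Eve}{\mathrm{Eve}}
\newcommand{\Adam}{\mathrm{Adam}}

\begin{document}

\title[Non-separation in the modal $\mu$-calculus]
{Non-separation in the alternation hierarchy\\ of the modal $\mu$-calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A class of properties has the separation property if any two disjoint
  members of it are separated by a property that belongs both to the
  class and to its dual. Rabin proved that the level $\Pi_2$ of the
  alternation hierarchy of the modal $\mu$-calculus has this property.
  Arnold, Michalewski and Niwi\'nski proved that it fails at every
  level $\Sigma_n$, $n\geq 2$, and asked about the remaining levels
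  $\Pi_n$. We prove that it fails at $\Pi_n$ for every $n\geq 3$, on
  binary trees as well as on Kripke models. The same argument applies
  to the hierarchy of weak automata. In descriptive set theory,
  separators are obtained by comparing the ordinal stages of least
  fixed-points. We prove that replacing such a comparison by a formula
  of the $\mu$-calculus has an unbounded cost: there is a number $N$
  such that, for every $n$, some pair of formulas is separated by a set
  of topological level $N$, but by no formula of alternation level $n$.
\end{abstract}

\maketitle

\section{Introduction}

The modal $\mu$-calculus \cite{Kozen83} adds least and greatest
fixed-points to modal logic. The main measure of the complexity of its
formulas is the number of alternations between the two kinds of
fixed-points. This number corresponds to the number of priorities of an
alternating automaton, and it gives rise to a strict hierarchy of
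classes $\Sigma_n$ and $\Pi_n$ \cite{Bradfield,Arnold99}. On infinite
trees, closing these classes under continuous preimages yields a
topological hierarchy, with levels $\bSigma_n$ and $\bPi_n$. Topology
has been a reliable guide to alternation. It explains why the hierarchy
is strict \cite{Arnold99,AN07}, it determines the level of the languages
of game automata \cite{FMS}, and it determines which B\"uchi languages
are alternation-free \cite{SW}.

This paper relates two subjects, the ordinal approximants of
fixed-points and the separation of formulas. Gouveia and Santocanale
\cite{GS} found a formula whose least fixed-point takes $\omega_1$ steps
to be reached. They also observed that on deterministic models every
formula is $\aleph_1$-continuous, so that no formula takes longer there,
and they asked whether observations of this kind can help to understand
alternation hierarchies. Later work has studied the possible lengths of
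the iterations \cite{ABL,NPS}. In descriptive set theory, however,
approximants determine the structure of a hierarchy because they can be
\emph{compared} \cite{Moschovakis}. If two greatest fixed-points are
disjoint, then each point drops out of at least one of them, and asking
which one it leaves first yields a simple set separating the two. We
ask how much of this survives inside the $\mu$-calculus.

Say that $S$ \emph{separates} $L$ from $K$ if $L\subseteq S$ and
$S\cap K=\emptyset$. The class $\Sigma_n$, or $\Pi_n$, has the
\emph{separation property} if any two disjoint members of it are
separated by a member of $\Delta_n=\Sigma_n\cap\Pi_n$. Rabin
\cite{Rabin} proved that $\Pi_2$, the class of B\"uchi languages, has
this property. Arnold and Santocanale \cite{AS} extended his theorem to
all the levels $\Pi_n$, provided that the two languages are given by
\emph{nondeterministic} automata of that level. The property fails for
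$\Sigma_2$ \cite{HMN}, and Arnold, Michalewski and Niwi\'nski \cite{AMN}
proved that it fails for every $\Sigma_n$, $n\geq 2$. They also proved
that for deterministic automata on words it holds at every level
$\Pi_n$. The case of the classes $\Pi_n$ of tree languages, $n\geq 3$,
was left open in \cite{AMN}, and to our knowledge it has remained so.

Our first result answers this question, in the direction opposite to the
one that all these facts suggest: \emph{for every $n\geq 3$, the class
$\Pi_n$ does not have the separation property}
(Theorem~\ref{thm:A}). Among the classes $\Sigma_n$ and $\Pi_n$ with
$n\geq 2$, Rabin's class is therefore the only one that has it. The
result holds on binary trees, on all Kripke models and on finite Kripke
models, and it has an analogue for weak automata.

One might still expect the $\mu$-calculus to imitate a comparison of
stages at the price of a few more alternations. Our second result shows
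that it cannot: \emph{there is a number $N$ such that, for every $n$,
two formulas are separated by a set in $\bPi_N$ but by no formula in
$\Sigma_n\cup\Pi_n$} (Theorem~\ref{thm:B}). The separating sets are
defined by a single sentence of first-order least fixed-point logic.
Thus the amount of alternation needed to separate two regular tree
languages is not bounded by any function of the topological complexity
of separating them.

Both results rest on games with additional players, whom we call guides.
Each guide has an objective of his own. If the guides meet their
objectives, then Eve and Adam cannot both meet theirs. A separator is
obtained by fixing a winning strategy for each guide and asking who wins
the remaining game, and such strategies can be selected by comparing
stages. An automaton, in contrast, has to hand the moves of a guide to
one of its own two players. To make this precise we attempt two
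reductions, one after the other. The first one must fail against an
automaton of the given level, and from an instance on which it fails we
build a context that makes the second one succeed.

The example was suggested by the fact that monadic second-order logic
defines neither choice functions nor winning strategies on the binary
tree \cite{GurevichShelah,CLNW}, although we do not use these theorems.
The tools that we borrow are Arnold's diagonal argument
\cite{Arnold99,AN07}, the signatures of Streett and Emerson \cite{SE},
and the stage comparison theorem \cite{Moschovakis,Kreutzer}.

The paper is organized as follows. Section~\ref{sec:hierarchy} recalls
the two hierarchies and Section~\ref{sec:arenas} introduces guides. In
Section~\ref{sec:failure} we prove that the separation property fails.
In Section~\ref{sec:stages} we define a second family of languages and
separate them by comparing stages. Section~\ref{sec:simulation} develops
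a tool for performing infinitely many nested substitutions in a tree,
and Section~\ref{sec:gap} uses it to prove the second result.

\tableofcontents

\section{The alternation hierarchy}
\label{sec:hierarchy}

In this section we fix the notation and recall the known results that
we need.

\subsection{Trees and automata}
A \emph{tree} is a map from $\{0,1\}^*$ to a finite alphabet. We write
$t_v$ for the subtree of $t$ at the node $v$. The trees over a given
alphabet form a compact space under the product topology. A tree can
also be seen as a deterministic Kripke model with two actions.

An \emph{automaton} $\A$ consists of a finite set $Q$ of states, an
initial state, a priority in $\mathbb N$ for each state and, for each
state and each letter, a transition. A transition is built from pairs in
$\{0,1\}\times Q$ by means of $\vee$ and $\wedge$. The acceptance game
on a tree is played by Verifier and Refuter. At a position $(v,q)$ they
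evaluate the transition, Verifier resolving disjunctions and Refuter
conjunctions. When they reach a pair $(i,q')$, the play moves to
$(vi,q')$. Verifier wins if the \emph{dominating} priority, that is, the
largest one seen infinitely often, is even. We let $\acc(t)$ be the set
of states from which she wins at the root of $t$. The tree is accepted
if $\acc(t)$ contains the initial state.

For $n\geq 2$, let $I_n$ be the interval of $n$ integers that starts at
$0$ or $1$ and has an even maximum. So $I_2=\{1,2\}$ and
$I_3=\{0,1,2\}$. The class $\Pi_n$ consists of the languages of automata
with priorities in $I_n$, and $\Sigma_n$ consists of their complements.
These are the languages defined by the formulas of the corresponding
levels of the modal $\mu$-calculus, the outermost fixed-point of a
$\Pi_n$ formula being a greatest one; see \cite{Rudiments}. Both classes
are closed under finite unions and intersections, and
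$\Sigma_n\cup\Pi_n\subseteq\Delta_{n+1}$.

\begin{lem}\label{lem:subst}
  Suppose that $t'$ is obtained from $t$ by replacing the subtrees at
  the nodes of an antichain, and that $\acc(t_v)\subseteq\acc(t'_v)$ for
  each node $v$ of this antichain. Then $\acc(t)\subseteq\acc(t')$.
\end{lem}
\begin{proof}
  Verifier follows on $t'$ a strategy that is winning on $t$. If the
  play reaches a node $v$ of the antichain in a state $q$, then
  $q\in\acc(t_v)\subseteq\acc(t'_v)$, and she switches to a strategy
  that is winning on $t'_v$.
\end{proof}

\subsection{The topological classes}
An \emph{$n$-game} is a tree in which each node has an owner, Even or
Odd, and a priority in $I_n$. The owners choose a branch, and Even wins
if its dominating priority is even. These games are determined. We let
$W_n$ be the set of $n$-games won by Even. Given a strategy $\tau$, a
node is \emph{$\tau$-reachable} if it lies on a branch consistent with
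$\tau$.

A set of trees belongs to $\bPi_n$ if it is the preimage of $W_n$ under
a continuous map, and to $\bSigma_n$ if its complement belongs to
$\bPi_n$. Both classes are closed under finite unions, finite
intersections and continuous preimages. Suppose that a finitely
branching parity game with priorities in $I_n$ depends continuously on a
tree. Then the set of trees for which Even wins belongs to $\bPi_n$, as
one sees by unfolding the game. In particular $\Pi_n\subseteq\bPi_n$ and
$\Sigma_n\subseteq\bSigma_n$.

\begin{prop}[\cite{Arnold99,AN07}]\label{prop:strict}
  The set $W_n$ does not belong to $\bSigma_n$.
\end{prop}

We shall mostly use this proposition in the following form.

\begin{cor}\label{cor:overspill}
  If a set of $n$-games belongs to $\bSigma_n$ and includes $W_n$, then
  it contains a game won by Odd.
\end{cor}

\section{Arenas with guides}
\label{sec:arenas}

All our examples have the form described in this section.

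Fix a finite set of \emph{colours} and a finite set of \emph{players}.
The players are Eve, Adam, and one or more \emph{guides}. Each player
has an \emph{objective}, which is an $\omega$-regular set of sequences
of colours that does not depend on finite prefixes. We require that
\emph{no sequence meets the objectives of all the players}.

An \emph{arena} is a tree in which each node has a colour and is owned
by a player. A strategy for a player chooses a child of each node that
he owns. The player \emph{wins} the arena if he has a strategy such that
every branch consistent with it meets his objective. Thus each player
has to win against the coalition of all the others.

\begin{defi}\label{def:LK}
  We let $L$ be the set of arenas won by Eve and by every guide, and $K$
  the set of arenas won by Adam and by every guide.
\end{defi}

The languages $L$ and $K$ are regular. They are also disjoint, since
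winning strategies for all the players would together determine a branch
meeting all the objectives.

\begin{rem}\label{rem:kripke}
  The definition makes sense on any Kripke model with one action. The
  valuation of a state codes its owner and its colour, and a finite
  maximal path is lost only by the owner of its last state. If an
  objective is recognized by a deterministic parity automaton with
  priorities in $I_n$, then the usual formula for parity games
  \cite{EJ}, with $\Diamond$ at the states of the player and $\Box$
  elsewhere, is a $\Pi_n$ formula saying that he wins. The resulting
  formulas for $L$ and $K$ are inconsistent on all Kripke models, for
  the reason just given. A formula that separates them on all models
  does so on trees. Hence our lower bounds, which are proved on trees,
  hold on Kripke models. By the finite model property \cite{Kozen88},
  they also hold on finite models.
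\end{rem}

A \emph{context} is like an arena, except that some nodes are leaves,
called \emph{holes}, which have neither colour nor owner. Holes may
carry labels. We write $C[t]$ for the result of putting $t$ in every
hole of $C$. When we describe a node as having only one successor, we
mean that its two subtrees are equal; its owner is then immaterial.

\section{Failure of the separation property}
\label{sec:failure}

In this section we fix $n\geq 3$ and let $k=\max I_n$, which is even.

\subsection{The two languages}
There is one guide. The colours are the following pairs of priorities:
\begin{itemize}
\item the \emph{top} colour $(k,k)$;
\item the \emph{left} colours $(p,p+1)$, for $p\in I_n\setminus\{k\}$;
\item the \emph{right} colours $(p+1,p)$, for $p\in I_n\setminus\{k\}$.
\end{itemize}
Eve's objective is that the dominating first component is even. Adam's
objective is that the dominating second component is even. The objective
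of the guide is that either almost all the colours are left, or almost
all of them are right. When it is met, the two dominating components
differ by one, so that Eve or Adam loses.

The arenas won by Eve form a language in $\Pi_n$, and so do those won by
Adam. The objective of the guide says that only finitely many steps show
the top colour or change side. Hence the arenas that he wins form a
language in $\Sigma_2\subseteq\Pi_n$; this is where we use $n\geq 3$.
Consequently the disjoint languages $L$ and $K$ of
Definition~\ref{def:LK} belong to $\Pi_n$. Notice that $K$ is not empty,
as it contains every arena coloured entirely by $(k-1,k)$.

We now fix an automaton $\A$ with priorities in $I_n$ that accepts every
arena of $L$ and no arena of $K$. We are going to reduce $W_n$ to the
language of $\A$.

\begin{defi}
  An arena $t$ is \emph{dominated} if $\acc(t)\subseteq\acc(s)$ for some
  $s\in K$.
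\end{defi}

Dominated arenas are rejected by $\A$. Since $\A$ has finitely many
states, we can fix $s_1,\dots,s_m\in K$ such that an arena $t$ is
dominated if and only if $\acc(t)\subseteq\acc(s_j)$ for some $j$. The
set of dominated arenas is therefore
\[
  \bigcup_{j\leq m}\ \bigcap_{q\notin\acc(s_j)}
  \{\,t\mid q\notin\acc(t)\,\},
\]
and it belongs to $\Sigma_n$.

\subsection{A context whose holes the guide can avoid}

\begin{prop}\label{prop:B}
  There is a context $B$, whose root is not a hole, with the following
  properties.
  \begin{enumerate}[label=(\roman*)]
  \item Eve has a strategy in $B$ under which every play reaches a hole
    or meets her objective.
  \item The guide has a strategy in $B$ under which no play reaches a
    hole and every play meets his objective.
  \item If $t$ is dominated, then so is $B[t]$.
  \end{enumerate}
\end{prop}
\begin{proof}
  For an $n$-game $g$ and an arena $s$, define the arena $T(g,s)$ as
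  follows. The nodes of Even are given to Adam, and those of Odd to Eve.
  A node of priority $p<k$ gets the right colour $(p+1,p)$. A node $v$
  of priority $k$ gets the top colour, and just before it we insert a
  node of the guide, also with the top colour. At this node the guide
  may \emph{continue} to $v$, or \emph{stop} and move to the root of a
  copy of $s$.

  \begin{clm}
    If $g\in W_n$ and $s\in K$, then $T(g,s)\in K$.
  \end{clm}
  Indeed, Adam plays a winning strategy of Even. The play either enters
  a copy of $s$, which he wins, or follows a branch of $g$, and then the
  dominating second component is the dominating priority of that branch.
  The guide stops at the first opportunity and then wins $s$. If he has
  no opportunity, then all the colours are right. This proves the claim.

  The map $g\mapsto T(g,s)$ is continuous. So the set of games $g$ such
  that $T(g,s_i)$ is dominated for every $i\leq m$ belongs to
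  $\bSigma_n$, and by the claim it includes $W_n$. By
  Corollary~\ref{cor:overspill}, it contains a game $g_0$ in which Odd
  has a winning strategy $\tau$.

  Let $B_i$ be the context obtained from $T(g_0,s_i)$ by turning into
  holes the copies of $s_i$ that are attached to $\tau$-reachable nodes.
  The other copies of $s_i$ stay in place. Let $B$ be the context in
  which Adam first chooses one of $B_1,\dots,B_m$, by moving through
  finitely many nodes of the top colour.

  (i) Eve plays $\tau$, so the play never enters a remaining copy of
  $s_i$. If it reaches no hole, then it follows a branch of $g_0$ whose
  dominating priority $p$ is odd. Then $p<k$, and the dominating first
  component is the even number $p+1$.

  (ii) In $B_i$, the guide continues at the $\tau$-reachable nodes. At
  the other nodes he stops, and then he plays his winning strategy in
  $s_i$. No hole is reached. Consider a play that does not enter a copy
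  of $s_i$. If it is consistent with $\tau$, then it sees the priority
  $k$ finitely often, because $\tau$ is winning for Odd. Otherwise it
  sees no node of priority $k$ after it has deviated from $\tau$. In
  both cases almost all its colours are right.

  (iii) Let $\acc(t)\subseteq\acc(s_i)$. By Lemma~\ref{lem:subst} and
  the choice of $g_0$, there is $s\in K$ with
  \[
    \acc(B_i[t])\subseteq\acc(B_i[s_i])=\acc(T(g_0,s_i))
    \subseteq\acc(s).
  \]
  Replace the subtree $B_i[t]$ of $B[t]$ by $s$, and call the result
  $t'$. Adam wins $t'$ by moving to $s$. The guide wins $s$, and by (ii)
  he wins each $B_j[t]$. Thus $t'\in K$, and
  $\acc(B[t])\subseteq\acc(t')$ by Lemma~\ref{lem:subst}.
\end{proof}

\subsection{The reduction}
Let $g$ be an $n$-game. For each node $v$ of $g$ we define two arenas
$V_v$ and $U_v$. The root of $V_v$ is owned by Eve if Even owns $v$, and
by Adam otherwise. Its subtrees are $U_{v0}$ and $U_{v1}$.
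\begin{itemize}
\item If $v$ has priority $p<k$, then the root of $V_v$ has the left
  colour $(p,p+1)$, and $U_v=V_v$.
\item If $v$ has priority $k$, then the root of $V_v$ has the top
  colour, and $U_v=B[V_v]$.
\end{itemize}
Let $U(g)$ be the arena $U_v$ for $v$ the root of $g$. Each node of
$U(g)$ depends on finitely many nodes of $g$, so the map $U$ is
continuous.

\begin{lem}\label{lem:even}
  If Even wins $g$, then $U(g)\in L$.
\end{lem}
\begin{proof}
  The guide waits until the play enters a copy of $B$, and then he uses
  Proposition~\ref{prop:B}(ii). If the play enters no copy of $B$, then
  all its colours are left.

  Eve plays a winning strategy of Even and uses
  Proposition~\ref{prop:B}(i) inside the copies of $B$. She wins the
  plays that remain in one of these copies. Any other play follows a
  branch of $g$ with an even dominating priority $p$. If $p=k$, then the
  top colour occurs infinitely often. If $p<k$, then only finitely many
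  copies of $B$ are crossed. In both cases the dominating first
  component is $p$.
\end{proof}

\begin{lem}\label{lem:odd}
  If Odd wins $g$, then $U(g)$ is dominated.
\end{lem}
\begin{proof}
  Let $\tau$ be a winning strategy of Odd. For a $\tau$-reachable node
  $v$, let $N(v)$ be the set of the first $\tau$-reachable nodes of
  priority $k$ strictly below $v$. There is no infinite sequence with
  $v_{i+1}\in N(v_i)$ for all $i$, since it would lie on a branch
  consistent with $\tau$ and won by Even. We can therefore prove by
  well-founded induction that $U_v$ is dominated for every
  $\tau$-reachable $v$.

  By the inductive hypothesis, for each $w\in N(v)$ there is an arena of
  $K$ accepted from every state in $\acc(U_w)$. Put this arena in place
  of the subtree $U_w$ of $V_v$, for all $w\in N(v)$ at once, and call
  the result $t'$. By Lemma~\ref{lem:subst},
  $\acc(V_v)\subseteq\acc(t')$.

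  We check that $t'\in K$. Adam plays $\tau$. The play either enters one
  of the new subtrees, which he wins, or has only left colours after its
  first node. In the latter case it follows a branch with an odd
  dominating priority $p$, and the dominating second component is $p+1$.
  The guide wins the plays that enter a new subtree. If a play enters a
  copy of $B$, he uses Proposition~\ref{prop:B}(ii). All the other plays
  have only left colours after their first node.

  Hence $V_v$ is dominated. So is $U_v$, by
  Proposition~\ref{prop:B}(iii).
\end{proof}

We can now state our first main result.

\begin{thm}\label{thm:A}
  For every $n\geq 3$, there are two disjoint languages in $\Pi_n$ that
  are not separated by any language in $\Delta_n$. More precisely, $W_n$
  reduces continuously to every language in $\Pi_n$ that separates $L$
  from $K$.
\end{thm}
\begin{proof}
  Let $S\in\Pi_n$ separate $L$ from $K$, and take for $\A$ an automaton
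  for $S$. Lemmas~\ref{lem:even} and~\ref{lem:odd} give
  $W_n=U^{-1}(S)$. By Proposition~\ref{prop:strict}, $S\notin\Sigma_n$.
\end{proof}

Together with \cite{Rabin,AMN}, this settles the separation question for
tree languages at all levels.

\begin{cor}
  Among the classes $\Sigma_n$ and $\Pi_n$ with $n\geq 2$, only $\Pi_2$
  has the separation property.
\end{cor}

By Remark~\ref{rem:kripke}, the theorem can also be read as a statement
on interpolation in the modal $\mu$-calculus.

\begin{cor}
  For every $n\geq 3$ there is a valid implication $\phi\to\psi$, with
  $\phi$ in $\Pi_n$ and $\psi$ in $\Sigma_n$, none of whose interpolants
  is equivalent both to a $\Sigma_n$ formula and to a $\Pi_n$ formula.
  This remains true if only finite models are considered.
\end{cor}

\subsection{Weak automata}
An automaton is \emph{weak} if priorities never increase along its
transitions, and an $n$-game is weak if priorities never increase along
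its branches. Let $\Pi^w_n$ be the class of languages of weak automata
with priorities in $I_n$. Its members belong to the Borel class
$\bPi^0_{n-1}$. In the compact space of weak $n$-games, the games won by
Even form a $\bPi^0_{n-1}$-complete set \cite{Skurczynski,DM}.

\begin{thm}
  For every $n\geq 3$, there are two disjoint languages in $\Pi^w_n$
  such that every separator in $\Pi^w_n$ is $\bPi^0_{n-1}$-complete.
  Hence $\Pi^w_n$ does not have the separation property.
\end{thm}
\begin{proof}
  Call an arena \emph{descending} if, whenever a node does not have the
  top colour, its children have colours on the same side and with no
  larger components. Let $L^w$ and $K^w$ consist of the descending
  arenas of $L$ and of $K$. Being descending is a safety property. On a
  descending arena, the objectives of Eve and Adam are weak parity
  conditions, and that of the guide is to leave the top colour. Thus
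  $L^w$ and $K^w$ belong to $\Pi^w_n$.

  Repeat the proof of Theorem~\ref{thm:A} with $L^w$, $K^w$, a weak
  automaton $\A$ and weak games. The set of dominated arenas is now in
  $\bSigma^0_{n-1}$, and the completeness result above takes the place
  of Proposition~\ref{prop:strict}. In a weak game, all the ancestors of
  a node of priority $k$ have priority $k$. So every insertion and every
  replacement made in the proof takes place at the root, or below a path
  entirely of the top colour. Therefore all the arenas that we construct
  are descending.
\end{proof}

\section{Separating by comparing stages}
\label{sec:stages}

In the example above, the guide is responsible for one priority, and the
lower bound concerns one level of the hierarchy. In this section we
define languages with many guides, each of them responsible for two
priorities, and we show that the topological complexity of separating
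these languages is bounded.

Fix $d\geq 1$, so that $I_{2d}=\{1,\dots,2d\}$. There is a guide
$G_{r,p}$ for each pair of even numbers $r,p\in I_{2d}$. A colour is a
pair made of a priority and a player. With $p$ and $r$ ranging over
$I_{2d}$, the colours are
\[
\begin{array}{lll}
  \text{\emph{inner}:} & (p,\Adam)\ \text{ for $p$ odd}, &
  (p,G_{r,p})\ \text{ for $r,p$ even};\\[2pt]
  \text{\emph{outer}:} & (2d+r,\Eve)\ \text{ for $r$ odd}, &
  (2d+r,G_{r,p})\ \text{ for $r,p$ even}.
\end{array}
\]
A sequence of colours \emph{blames} a player $X$ if the colour $(h,X)$
occurs in it infinitely often, where $h$ is its dominating priority. The
objective of each player is not to be blamed. Every sequence blames
somebody, so Definition~\ref{def:LK} gives two disjoint regular
languages, which we call $L_d$ and $K_d$.

We write LFP for first-order logic with least fixed-points. The
\emph{stage comparison theorem} concerns an LFP formula $\phi(X,x)$ that
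is positive in $X$ and may have parameters. It says that the relation
``$x$ enters the least fixed-point of $\phi$ at an earlier stage than
$y$'' is definable by an LFP formula, uniformly on all structures. See
\cite{Moschovakis}, and \cite{Kreutzer} for nested fixed-points.

\begin{prop}\label{prop:upper}
  There is a number $N$ such that, for every $d$, some set in $\bPi_N$
  separates $L_d$ from $K_d$.
\end{prop}
\begin{proof}
  Consider a guide $G=G_{r,p}$. Give to each colour a \emph{value}:
  \begin{itemize}
  \item $4$ if its priority is greater than $2d+r$;
  \item $3$ if it is $(2d+r,G)$;
  \item $2$ if it is any other colour of priority greater than $p$;
  \item $1$ if it is $(p,G)$, and $0$ in the remaining cases.
  \end{itemize}
  A sequence blames $G$ exactly when its dominating value is odd. So the
  objective of $G$ is a parity condition with five priorities, whatever
  $d$ is.

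  In a given arena, let $\Phi(X_0,\dots,X_4)$ be the set of nodes $v$
  such that, $i$ being the value of $v$, some child of $v$ is in $X_i$
  if $G$ owns $v$, and both children are in $X_i$ otherwise. The set of
  nodes from which $G$ wins is
  $R=\nu X_4.\mu X_3.\nu X_2.\mu X_1.\nu X_0.\Phi$. For $v\in R$, let
  $\alpha(v)$ be the stage at which $v$ enters the fixed-point
  $\mu X_3$, when $X_4=R$. Let $\beta(v)$ be the stage at which $v$
  enters the fixed-point $\mu X_1$, when
  \[
    X_4=R,\qquad X_3=\{u\in R\mid\alpha(u)<\alpha(v)\},\qquad
    X_2=\{u\in R\mid\alpha(u)\leq\alpha(v)\}.
  \]
  The pair $(\alpha(v),\beta(v))$ is the signature of $v$. The
  \emph{canonical strategy} of $G$ moves to the child in $R$ with the
  lexicographically least signature. It moves left if there is a tie or
  if no child is in $R$. This strategy wins from every node of $R$
  \cite{SE,EJ}. It is definable in LFP by two applications of the stage
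  comparison theorem, the second one with a node as a parameter.

  Let $S$ be the set of arenas in which, when every guide follows his
  canonical strategy, Eve can ensure that only finitely many outer
  colours occur. In an arena of $L_d$, her winning strategy and the
  canonical strategies produce only plays that blame Adam, and these
  have finitely many outer colours. In an arena of $K_d$, Adam's winning
  strategy and the canonical strategies produce only plays that blame
  Eve, and these have infinitely many outer colours. So $S$ separates
  $L_d$ from $K_d$.

  Regard an arena as a structure whose elements are the nodes and the
  players, with constants for the root, Eve and Adam. Its relations are
  the two child relations, ownership, the set of nodes with an outer
  colour, and the five relations ``the node $v$ has value $i$ for the
  guide $G$''. The vocabulary does not depend on $d$. Treating the guide
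  as a parameter in the definition of the canonical strategy, we obtain
  one LFP sentence that defines $S$ for every $d$.

  The evaluation game of this sentence is a parity game, whose number of
  priorities depends only on the sentence \cite{Gradel}. It is
  countable, and it depends continuously on the arena. A choice among
  countably many moves can be replaced by a path along which the chooser
  either takes the current move or goes on, and loses if he goes on
  forever. This needs at most two additional priorities, below the
  others. Hence $S\in\bPi_N$ for some $N$ that does not depend on $d$.
\end{proof}

\section{On simulating trees by contexts}
\label{sec:simulation}

In Lemma~\ref{lem:odd} we replaced subtrees by well-founded induction,
and for this it was enough to know the sets $\acc(t)$. In the next
section the replacements will be nested infinitely often along a branch,
so we also have to keep track of priorities. We collect here what is
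needed, for a fixed automaton $\A$.

A \emph{signature} is a tuple of ordinals indexed by the odd priorities
of $\A$. Signatures are ordered lexicographically, larger priorities
being more significant. We write $\alpha\lhd_h\beta$ if the restrictions
of $\alpha$ and $\beta$ to the indices $\geq h$ satisfy
$\alpha\leq\beta$, with strict inequality when $h$ is odd. The following
properties are immediate.
\begin{enumerate}[label=(S\arabic*)]
\item If $\alpha'\leq\alpha$ and $\alpha\lhd_h\beta$, then
  $\alpha'\lhd_h\beta$.
\item If $\alpha\lhd_h\beta$ and $\beta\lhd_{h'}\gamma$, then
  $\alpha\lhd_{\max(h,h')}\gamma$.
\item If $\alpha_{i+1}\lhd_{h_i}\alpha_i$ for all $i$, then
  $\limsup h_i$ is even.
\end{enumerate}
The \emph{height} of a finite play is the largest priority of its
states, the last one excepted, and it is $0$ for a play with no move. By
\cite{SE,EJ}, one can assign a signature $\sig(t,q)$ to each tree $t$
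and each $q\in\acc(t)$ so that the following holds. Verifier has a
winning strategy on $t$ from $q$ under which every finite play of height
$h$, ending at $(v,q')$, satisfies
$\sig(t_v,q')\lhd_h\sig(t,q)$.

Let $C$ be a context with labelled holes, and let $X$ be a set of
triples made of a label, a state and a height. We say that Verifier
\emph{wins $C$ from $q$ within $X$} if she has a strategy from $q$ such
that
\begin{itemize}
\item she wins every infinite play, and
\item whenever a play of height $h$ reaches a hole labelled $\ell$ in a
  state $q'$, the triple $(\ell,q',h)$ is in $X$.
\end{itemize}
The \emph{profile} $\prof(C)$ is the set of such pairs $(q,X)$. Over a
given finite set of labels there are finitely many profiles.

\begin{defi}
  Let $C$ be a context whose holes are labelled by trees. We say that
  $C$ \emph{simulates} the tree $t$ if, for each $q\in\acc(t)$, Verifier
  wins $C$ from $q$ within
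  \[
    \{\,(s,q',h)\mid q'\in\acc(s)\text{ and }
    \sig(s,q')\lhd_h\sig(t,q)\,\}.
  \]
\end{defi}

In particular, if $C$ has no holes and simulates $t$, then
$\acc(t)\subseteq\acc(C)$.

\begin{lem}\label{lem:sim}
  Simulation has the following properties.
  \begin{enumerate}[label=(\roman*)]
  \item If filling each hole of $C$ with its label gives $t$, then $C$
    simulates $t$.
  \item Let $C$ simulate $t$. If we replace some holes of $C$, each by a
    context that simulates its label, then the result simulates $t$. The
    same holds if this operation is iterated $\omega$ times with
    contexts whose roots are not holes.
  \item If $C$ simulates $t$, then its holes can be relabelled, using
    only finitely many of its labels, so that the result simulates $t$.
  \item Let $C$ and $C'$ be contexts with a single label and with
    $\prof(C)\subseteq\prof(C')$. If $C[D]$ simulates $t$, then so does
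    $C'[D]$.
  \end{enumerate}
\end{lem}
\begin{proof}
  (i) This is the defining property of $\sig$.

  (ii) On entering each of the inserted contexts, Verifier switches to
  the strategy given by the simulation. She wins the infinite plays that
  remain in one piece. A play that ends in a hole satisfies the required
  condition by (S2). If a play crosses infinitely many pieces, then its
  dominating priority is the limit superior of the heights of its
  portions, and this is even by (S3).

  (iii) Put $\sig(s,q)=\infty$ when $q\notin\acc(s)$, and associate to
  each label $s$ the vector $(\sig(s,q))_{q\in Q}$. These vectors lie in
  a finite product of well-orders. By Dickson's lemma, there are
  finitely many labels of $C$ such that the vector of any label of $C$
  is pointwise above the vector of one of them. Relabel each hole
  accordingly and use (S1).

  (iv) Take a strategy with which Verifier wins $C[D]$ from $q$ within a
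  set $X$. Let $Y$ be the set of pairs $(q',h)$ such that some play
  under this strategy enters a copy of $D$ in the state $q'$ and with
  height $h$. Omitting the unique label, she wins $C$ from $q$ within
  $Y$, and hence she also wins $C'$ from $q$ within $Y$. For each
  $(q',h)\in Y$, the original strategy shows that she wins $D$ from $q'$
  within $\{(s,q'',h')\mid(s,q'',\max(h,h'))\in X\}$. Combining these
  strategies, she wins $C'[D]$ from $q$ within $X$.
\end{proof}

\section{An unbounded gap}
\label{sec:gap}

In this section we determine how much alternation is needed to separate
the languages $L_d$ and $K_d$ of Section~\ref{sec:stages}.

\begin{prop}\label{prop:lower}
  The set $W_{2d}$ reduces continuously to every language in $\Pi_{2d}$
  that separates $L_d$ from $K_d$.
\end{prop}

The proof takes three steps, parallel to those of
Section~\ref{sec:failure}. Throughout, $\A$ is an automaton with
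priorities in $I_{2d}$ that accepts every arena of $L_d$ and no arena of
$K_d$. The word \emph{game} means $2d$-game. We call $(1,\Adam)$ the
\emph{neutral} colour, since it has the least priority.

\begin{defi}
  A player \emph{secures} a context if he has a strategy under which no
  infinite play blames him. For $0\leq r\leq 2d$, a context is
  \emph{$r$-pure} if it is secured by Adam and by every guide, and if
  every node that has a hole below it has priority at most $2d+r$.
\end{defi}

An $r$-pure context is also $r'$-pure for $r'\geq r$. Putting $r$-pure
contexts into holes of an $r$-pure context gives an $r$-pure context. An
$r$-pure context without holes is an arena of $K_d$.

\subsection{The inner contexts}
For an even $r\in I_{2d}$ and a game $g$, we define a context $T_r(g)$
with a single label. The nodes of Even are given to Adam, and those of
Odd to Eve. A node of odd priority $p$ gets the colour $(p,\Adam)$. A
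node $v$ of even priority $p$ gets the colour $(p,G_{r,p})$, and just
before it we insert a neutral node owned by $G_{r,p}$. There the guide
may \emph{continue} to $v$, or \emph{stop}. Stopping leads to a node of
colour $(2d+r,G_{r,p})$, whose only successor is a hole.

\begin{lem}\label{lem:inner}
  For each even $r\in I_{2d}$, there are a game $g_r$ won by Odd and an
  $r$-pure context $D_r$ with a single label such that
  $\prof(T_r(g_r))\subseteq\prof(D_r)$.
\end{lem}
\begin{proof}
  If Even wins $g$, then $T_r(g)$ is $r$-pure. Indeed, Adam secures it
  by playing a winning strategy of Even. A guide secures it by stopping
  at the first opportunity, since then no infinite play contains one of
  his colours.

  For fixed $q$ and $X$, the set of games $g$ with
  $(q,X)\in\prof(T_r(g))$ belongs to $\bPi_{2d}$. To see this, record
  the current height in the positions of the acceptance game, and
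  replace the positions at holes by winning or losing loops. Now
  consider the set of games $g$ such that $\prof(T_r(g))$ is included in
  the profile of some $r$-pure context. As there are finitely many
  profiles, it is a finite union of finite intersections of complements
  of such sets. So it belongs to $\bSigma_{2d}$. It includes $W_{2d}$,
  and we conclude by Corollary~\ref{cor:overspill}.
\end{proof}

Fix a winning strategy $\tau_r$ of Odd in $g_r$. Let $B_r$ be the
context $T_r(g_r)$ with its holes divided into two kinds. A hole is
\emph{main} if it is attached to a $\tau_r$-reachable node, and
\emph{spare} otherwise. We write $B_r[t,s]$ for the result of putting
$t$ in the main holes and $s$ in the spare ones.

\begin{lem}\label{lem:Br}
  In the context $B_r$:
  \begin{enumerate}[label=(\roman*)]
  \item Eve has a strategy under which every play reaches a main hole or
    blames only Adam;
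  \item each guide has a strategy under which no infinite play blames
    him, and no play reaches a main hole through one of his outer
    colours.
  \end{enumerate}
\end{lem}
\begin{proof}
  (i) Eve plays $\tau_r$. An infinite play then has an odd dominating
  priority, which is inner.

  (ii) The guide continues at the $\tau_r$-reachable nodes and stops at
  the others. An infinite play consistent with $\tau_r$ blames only
  Adam. An infinite play that deviates from $\tau_r$ contains no colour
  of the guide after the deviation.
\end{proof}

\subsection{The reduction}
For each even $r\in I_{2d}$, each $k\geq 0$, and each profile of an
$r$-pure context with labels in $\{1,\dots,k\}$, choose one such context
having this profile. Call $k$ its arity. The chosen contexts form a
countable set $\mathcal Z_r$, which does not depend on any game.

Let $g$ be a game. We define arenas $V_u$ and $U_u$ for all the nodes
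$u$ of $g$. The root of $V_u$ is neutral. It is owned by Eve if Even
owns $u$, and by Adam otherwise, and its subtrees are $U_{u0}$ and
$U_{u1}$. Let $r$ be the priority of $u$.
\begin{itemize}
\item If $r$ is odd, then $U_u$ consists of a node of colour
  $(2d+r,\Eve)$, followed by $V_u$.
\item If $r$ is even, then $U_u$ consists of a node of colour
  $(2d+r-1,\Eve)$, followed by an infinite path of neutral nodes of
  Adam, the \emph{spine}. From each node of the spine hangs a
  \emph{component}. The components are indexed, in a fixed order, by the
  tuples $(Z,w_1,\dots,w_k)$, where $Z\in\mathcal Z_r$ has arity $k$ and
  the $w_i$ are arbitrary nodes of $g$. If every $w_i$ has priority
  greater than $r$, then the component is
  \[
    B_r\bigl[\,V_u,\ Z[U_{w_1},\dots,U_{w_k}]\,\bigr],
  \]
  where $U_{w_i}$ is put in the holes of $Z$ labelled $i$. Otherwise the
  component is a fixed arena with only neutral nodes.
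\end{itemize}
Each recursive call in this definition occurs below the root, so these
arenas are well defined. Each of their nodes depends on finitely many
nodes of $g$. Thus the map $U$, sending $g$ to the arena $U_u$ for $u$
the root of $g$, is continuous.

\begin{lem}\label{lem:guides}
  Every guide wins every arena $U_u$ and every component. If Even wins
  $g$, then $U(g)\in L_d$.
\end{lem}
\begin{proof}
  Consider the guide $G=G_{r,p}$. He uses Lemma~\ref{lem:Br}(ii) in each
  copy of a context $B_{r'}$, and a securing strategy in each copy of a
  context $Z$. He is not blamed by a play that remains in one of these
  copies, on a spine, or in a neutral component.

  Any other play enters infinitely many of the arenas $U_w$, so it has
  infinitely many outer colours. It can then blame $G$ only through the
  colour $(2d+r,G)$. An occurrence of this colour in the play is either
  just before a spare hole of $B_r$, or above a hole in a copy of some
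  $Z\in\mathcal Z_{r'}$. In the second case $r'\geq r$, because $Z$ is
  $r'$-pure. In both cases the play goes on to an arena $U_w$ where $w$
  has priority greater than $r$. The root of this arena has priority at
  least $2d+r+1$. So $G$ is not blamed.

  Suppose now that Even wins $g$. Eve plays a winning strategy of Even
  at the roots of the arenas $V_u$, and she uses Lemma~\ref{lem:Br}(i)
  in the copies of the contexts $B_r$. A play that remains in such a
  copy, on a spine, or in a neutral component blames only Adam. Any
  other play follows a branch of $g$ with an even dominating priority
  $r$. It crosses main holes of $B_r$ infinitely often, so its
  dominating priority is $2d+r$, and it does not blame Eve.
\end{proof}

\subsection{Games won by Odd}

\begin{lem}\label{lem:reject}
  If Odd wins $g$, then $\A$ rejects $U(g)$.
\end{lem}
\begin{proof}
  Fix a winning strategy $\tau$ of Odd. All the nodes of $g$ considered
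  below are $\tau$-reachable. For such a node $u$ and for
  $0\leq r\leq 2d$, let $E_r(u)$ be the set of the first nodes of
  priority greater than $r$ on the $\tau$-consistent paths that start at
  $u$. In particular, $E_r(u)=\{u\}$ if the priority of $u$ is greater
  than $r$. We use a node $w$ as a name for the label $U_w$. An
  \emph{$r$-substitute} for $u$ is an $r$-pure context that simulates
  $U_u$ and has all its labels in $E_r(u)$.

  \begin{clm}
    For each $r\leq 2d$, every $\tau$-reachable node has an
    $r$-substitute.
  \end{clm}
  The lemma follows from the claim. A $2d$-substitute for the root has
  no holes, so it is an arena $t\in K_d$ with
  $\acc(U(g))\subseteq\acc(t)$.

  We prove the claim by induction on $r$. For $r=0$, a single hole
  labelled $u$ will do. Let $r\geq 1$. It is enough to treat the nodes
  of priority exactly $r$. Indeed, for any other node we take an
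  $(r-1)$-substitute, replace the holes whose labels have priority $r$
  by $r$-substitutes, and apply Lemma~\ref{lem:sim}(ii).

  So let $u$ have priority $r$. In $V_u$, for each $\tau$-reachable
  child $u'$ of $u$, replace the subtree $U_{u'}$ by an
  $(r-1)$-substitute for $u'$. Call the resulting context $C_u$. It
  simulates $V_u$, by Lemma~\ref{lem:sim}(i) and~(ii). It is
  $(r-1)$-pure: if a child has not been replaced, then Adam owns the
  root and can avoid this child, while the guides win there by
  Lemma~\ref{lem:guides}. Each label of $C_u$ either belongs to $E_r(u)$
  or has priority $r$. We call the labels of the second kind the
  \emph{followers} of $u$. If $w$ is a follower of $u$, then
  $E_r(w)\subseteq E_r(u)$.

  \smallskip\noindent\emph{Case 1: $r$ is odd.}
  Let $C'_u$ be $C_u$ preceded by a node of colour $(2d+r,\Eve)$. This
  context simulates $U_u$. Replace each hole labelled by a follower $w$
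  with $C'_w$, and iterate this $\omega$ times. By
  Lemma~\ref{lem:sim}(ii) the result simulates $U_u$, and its labels are
  in $E_r(u)$. Adam and the guides secure it by securing each piece. For
  if a play crosses infinitely many pieces, then its dominating priority
  is $2d+r$, and it blames only Eve. The bound on the priorities above
  holes is inherited from the pieces. So the result is an
  $r$-substitute.

  \smallskip\noindent\emph{Case 2: $r$ is even.}
  There is no infinite sequence of nodes each of which is a follower of
  the previous one. Such a sequence would lie on a branch consistent
  with $\tau$ and with dominating priority $r$. By well-founded
  induction, we may therefore assume that all the followers of $u$ have
  $r$-substitutes. Putting these into $C_u$, we obtain an $r$-pure
  context that simulates $V_u$ and has its labels in $E_r(u)$. By
  Lemma~\ref{lem:sim}(iii), we may assume that it has finitely many
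  labels $w_1,\dots,w_k$. Identifying $w_i$ with $i$, let
  $Z\in\mathcal Z_r$ be the chosen context of arity $k$ with the same
  profile. Let $\widehat Z$ be $Z$ with the labels $w_1,\dots,w_k$.
  Simulation depends only on the profile, so $\widehat Z$ simulates
  $V_u$.

  Since every $w_i$ has priority greater than $r$, the arena $U_u$ has
  the component
  \[
    y=B_r\bigl[\,V_u,\ Z[U_{w_1},\dots,U_{w_k}]\,\bigr].
  \]
  Take $B_r$, label its main holes by $V_u$, and put $\widehat Z$ in its
  spare holes. This context simulates $y$, by Lemma~\ref{lem:sim}(i). By
  Lemma~\ref{lem:sim}(ii) we may put $\widehat Z$ in the main holes as
  well, so $T_r(g_r)[\widehat Z]$ simulates $y$. By
  Lemmas~\ref{lem:inner} and~\ref{lem:sim}(iv), the $r$-pure context
  $D_r[\widehat Z]$ simulates $y$ too.

  Finally, replace the component $y$ of $U_u$ by $D_r[\widehat Z]$. The
  result simulates $U_u$, and its labels are in $E_r(u)$. Adam secures
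  it by moving along the spine to $D_r[\widehat Z]$. The guides secure
  it because the spine blames only Adam and because, by
  Lemma~\ref{lem:guides}, they win all the other components. The nodes
  on the way to $D_r[\widehat Z]$ have priority at most $2d+r-1$. So the
  result is an $r$-substitute for $u$, and the claim is proved.
\end{proof}

Lemmas~\ref{lem:guides} and~\ref{lem:reject} show that $\A$ accepts
$U(g)$ if and only if $g\in W_{2d}$. This proves
Proposition~\ref{prop:lower}, and we reach our second main result.

\begin{thm}\label{thm:B}
  There is a number $N$ such that, for every $d\geq 1$, the regular
  languages $L_d$ and $K_d$ are separated by a set in $\bPi_N$ and by a
  language in $\Sigma_{2d}$, but by no language in $\Delta_{2d}$. In
  particular, they have no separator in $\Sigma_n\cup\Pi_n$ when $n<2d$.
\end{thm}
\begin{proof}
  The separator in $\bPi_N$ is given by Proposition~\ref{prop:upper}.
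  Adam's objective is a parity condition with priorities in $I_{2d}$, as
  one sees by giving the priority $2d$ to all the outer colours. So the
  arenas that Adam does not win form a language in $\Sigma_{2d}$, and
  this language separates $L_d$ from $K_d$. By
  Propositions~\ref{prop:lower} and~\ref{prop:strict}, no separator in
  $\Pi_{2d}$ belongs to $\Sigma_{2d}$.
\end{proof}

We close with some questions. We have not tried to minimize $N$, and we
do not know whether the gap of Theorem~\ref{thm:B} already occurs for
pairs that have an analytic separator. Moreover, the separators given by
Proposition~\ref{prop:upper} are not claimed to be regular. Our results
thus leave open whether a single regular language can be topologically
simpler than its alternation level, and whether this level can be
computed. They do limit the ways in which these problems can be
approached. A method that derives an automaton of a given level from the
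existence of a topological separator of that level cannot work for
arbitrary pairs of regular languages, even if it is allowed to lose a
bounded number of levels.

\end{document}
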